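\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Gmc}{\mathbf G_m^{\wedge}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\et}{\textnormal{\'et}}
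\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dlog}{dlog}

\title[Quasicanonical lifts via the logarithm]{Quasicanonical lifts of ordinary
Calabi--Yau varieties via the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Moore's theorem that the quasicanonical lifts of an
ordinary Calabi--Yau variety can be recognised from their rational crystalline or
\'etale cohomology. The divided power logarithm and Nakayama's lemma take the place
of the Beilinson fibre square and the theory of Hodge--Witt numbers. We also remove
the theorem's bound on ramification.
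\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$ and put $W=W(k)$. Serre and Tate
discovered that the lifts of an ordinary abelian variety over $k$ are the points of a
formal torus \cite{Katz}. Its origin is the canonical lift, and its torsion points
are the quasicanonical lifts. The same picture holds for ordinary K3 surfaces
\cite{DI,Nygaard} and for certain unobstructed Calabi--Yau varieties \cite{AZ}.

Now let $Y$ be a Bloch--Kato $2$-ordinary Calabi--Yau variety of dimension $d$ over
$k$, with $\rH^d_{\et}(Y_{\bar k},\Z_p)$ torsionfree. Brantner and Taelman
\cite[Theorem B]{BT} define a period map $\st_Y$ which identifies the deformation
functor of $Y$ with a derived formal group $\ST_Y$. Let $K$ be a complete discretely
valued field of characteristic $0$, with valuation ring $\cO_K$, maximal ideal $\fm$,
residue field $k$ and absolute ramification index $e_K$.

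\begin{definition}[\cite{Moore}]
A flat formal lift $\fX$ of $Y$ to $\cO_K$ is \emph{quasicanonical} if $\st_Y(\fX)$
has finite order in $\pi_0\ST_Y(\Spf\cO_K)$, where
$\ST_Y(\Spf\cO_K)=\varprojlim_n\ST_Y(\cO_K/\fm^n)$.
\end{definition}

\subsection{Statement of results}

The purpose of this note is to give a simpler proof of the following theorem. Write
$K_0=W[1/p]$, and let $C$ be a completed algebraic closure of $K$.

\begin{thmx}[{Moore \cite[Theorem A]{Moore}}]\label{thmA}
Consider a $d$-dimensional Bloch--Kato $2$-ordinary Calabi--Yau variety $Y/k$ and a
flat formal lift $\fX/\Spf\cO_K$. Assume that
\begin{enumerate}
\item[(i)] $\rH^d_{\et}(Y_{\bar k},\Z_p)$ and $\rH^d_{\et}(Y_{\bar k},\Gmc)$ have no
torsion, and
\item[(ii)] $e_K<p$.
\end{enumerate}
Then the following conditions are equivalent.
\begin{enumerate}
\item The lift $\fX$ is quasicanonical.
\item The isomorphism $\rH^d_{\cris}(Y/K_0)\otimes_{K_0}K\cong\rH^d_{\dR}(\fX_K/K)$
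carries the slope $1$ part $\rH^d_{\cris}(Y/K_0)^{(1)}$ into
$\Fil^1\rH^d_{\dR}(\fX_K/K)$.
\item For some unramified $G_K$-representation $V$, there is an embedding of $V(-1)$
in $\rH^d_{\et}(\fX_C,\Q_p)$ whose cokernel does not have $1$ among its Hodge--Tate
weights.
\end{enumerate}
\end{thmx}

Here is the idea, for $k$ algebraically closed. The period of $\fX$ is a
homomorphism $q_{\fX}$ from $M=\rH^{d-1}_{\et}(Y,\Gmc)$ to a copy of $1+\fm$, and
$\fX$ is quasicanonical exactly when $\log q_{\fX}=0$. The divided power logarithm
gives a map $c$ from $M$ to $D=\rH^d_{\cris}(Y/K_0)$. Modulo $\Fil^1$, the map $c$ is
$\log q_{\fX}$. Modulo $\fm$ it is $\dlog$, so ordinarity and Nakayama's lemma
determine $D_K/\Fil^2$. From these two computations we obtain
\begin{equation}\label{key}
\ker\big(\log q_{\fX}\text{ on }M[1/p]\big)\;\cong\;D^{\phi=p}\cap\Fil^1D_K
\;\cong\;\rH^d_{\et}(\fX_C,\Q_p(1))^{G_K}.
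\end{equation}
Each of the three conditions says that the dimension of this space is the rank of
$M$.

In Section~\ref{complements}, which is not needed for Theorem~\ref{thmA}, we show
that hypothesis (ii) can be dropped. We do not revisit the threefold example of
\cite[Theorem B]{Moore}.

\begin{remark}
Moore proves (1)$\Leftrightarrow$(2) by passing to syntomic cohomology \cite{BL},
applying the Beilinson fibre square \cite{AMMN}, and identifying one of the maps in
that square. For (2)$\Leftrightarrow$(3), Moore compares Hodge numbers with slopes
using the de Rham--Witt complex, the domino numbers of Illusie--Raynaud, and a recent
theorem of Yang \cite{Yang}; the last two handle torsion in $M$. We use none of
these. Torsion in $M$ causes no difficulty because we apply Nakayama's lemma to
complexes. Our inputs are the definition of $\st_Y$, a standard reformulation of
ordinarity, the foundations of crystalline cohomology \cite{BO78}, and the
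crystalline comparison theorem. All four are also used in \cite{Moore}.
\end{remark}

\subsection{Earlier work}

The parameter $q_{\fX}$ comes from \cite{Nygaard,AZ,BT}, and the d\'evissage in
Proposition~\ref{param} is a shortened form of that in \cite[\S2.2]{Moore}. The map
$c$ is the crystalline first Chern class of Berthelot--Illusie \cite{BI}. For line
bundles, its relations with $\dlog$ and with the logarithm of the obstruction to
lifting appear in Berthelot--Ogus \cite[\S3]{BO83}; we run their argument in degree
$d-1$ instead of degree $1$. For abelian varieties and K3 surfaces, it is classical
that $\log q$ measures the position of the Hodge filtration \cite{Katz,DI}. The
principle that ordinarity makes the slope and Hodge filtrations opposite is classical
too \cite[\S1.3]{DI}. Finally, Illusie \cite[II.5.5]{Illusie} proves that
$M[1/p]\cong D^{\phi=p}$ for all smooth proper varieties. We prove the case we need
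directly.

\subsection{Terminology and conventions}

By a Calabi--Yau variety we mean a smooth, proper, geometrically irreducible variety
whose canonical bundle is trivial. Throughout, $Y$ and $\fX$ are as in
Theorem~\ref{thmA} and (i) holds; we assume (ii) only in Section~\ref{char}. Put
$A_n=\cO_K/\fm^n$ and $X_n=\fX\otimes A_n$. Let $\breve K\subset C$ be the completed
maximal unramified extension of $K$, let $\breve\fm$ be the maximal ideal of its
valuation ring, and let $I_K=G_{\breve K}$.

Sheaves are taken in the \'etale topology, and $\Gmc$ is the derived $p$-completion
of $\Gm$. Unadorned tensor products of modules are over $\Z_p$, and are derived when
applied to complexes. The representation $\Q_p(-1)$ has Hodge--Tate weight $1$. The
symbol $\pm$ stands for a sign depending only on conventions.

\section{On the Serre--Tate parameter}

\subsection{Recollections}

Let $f\colon Y\to S=\Spec k$ be the structure map. Bloch--Kato $2$-ordinarity is the
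vanishing of $\rH^*(Y,d\cO_Y)$ and $\rH^*(Y,d\Omega^1_Y)$. We use it in the
following form \cite[\S7]{BK}, \cite[Proposition 8.11]{BT}: the inclusion of
constants and the map $\dlog$ induce equivalences
\begin{equation}\label{ord}
\rR f_*\Z_p\otimes\cO_S\xrightarrow{\ \simeq\ }\rR f_*\cO_Y,\qquad
\rR f_*\Gmc\otimes\cO_S\xrightarrow{\ \simeq\ }\rR f_*\Omega^1_Y.
\end{equation}
The same holds for $Y_{\bar k}$. Hence the $p$-complete complexes
$\RG(Y_{\bar k},\Z_p)$ and $\RG(Y_{\bar k},\Gmc)$ are perfect over $\Z_p$ and have no
cohomology above degree $d$. Set
\[
L=\rH^d(Y_{\bar k},\Z_p),\qquad M=\rH^{d-1}(Y_{\bar k},\Gmc),\qquad
r=\operatorname{rank}_{\Z_p}M.
\]
As $L\otimes\bar k=\rH^d(Y_{\bar k},\cO)$ is a line, (i) shows that $L$ is free of
rank one.

We next recall the period map from \cite[\S8]{BT}. Let $U_n$ be the sheaf of
principal units $k'\mapsto1+\fm\,(W(k')\otimes_WA_n)$ on $S_{\et}$; it is also the
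$p$-completion of the sheaf of all units. We have $U_1=0$, and $U_{n+1}\to U_n$ is
surjective with kernel $\cO_S$. The inclusion of constants gives an equivalence
\begin{equation}\label{units}
\rR f_*\Z_p\otimes U_n\xrightarrow{\ \simeq\ }\rR f_*(1+\fm\cO_{X_n}),
\end{equation}
since on each graded piece of the $\fm$-adic filtration it is the first map in
\eqref{ord}. By definition,
\[
\ST_Y(A_n)=\Map_{\mathrm{Mod}(S_{\et},\Z_p)}
\big(\rR f_*\Gmc,\ \rR^df_*\Z_p\otimes U_n[1-d]\big).
\]
To obtain the point $\st_Y(X_n)$, take the boundary map of the sequence
\begin{equation}\label{seq}
1\to1+\fm\cO_{X_n}\to\cO_{X_n}^\times\to\cO_Y^\times\to1,
\end{equation}
identify its target using \eqref{units}, and apply the truncation
$\rR f_*\Z_p\to\rR^df_*\Z_p[-d]$.

\subsection{A logarithmic criterion}

Passing to $\bar k$ and taking $\rH^{d-1}$ defines homomorphisms
\[
q_n\colon\pi_0\ST_Y(A_n)\to
\Hom\big(M,\ L\otimes(1+\breve\fm)/(1+\breve\fm^n)\big).
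\]
By construction, $q_n(\st_Y(X_n))$ is the connecting map $\rH^{d-1}\to\rH^d$ of
\eqref{seq} over $\bar k$. In the limit, these connecting maps give the
\emph{Serre--Tate parameter} and its $p$-adic logarithm,
\[
q_{\fX}\colon M\to L\otimes(1+\breve\fm),\qquad
\log q_{\fX}\colon M\to L\otimes\breve K.
\]
Both depend only on the base change of $\fX$ to $\cO_{\breve K}$.

\begin{proposition}\label{param}
The lift $\fX$ is quasicanonical if and only if $\log q_{\fX}=0$.
\end{proposition}

\begin{proof}
The fibre of $\ST_Y(A_{n+1})\to\ST_Y(A_n)$ over the origin is
\[
F=\Map\big(\rR f_*\Gmc,\ \rR^df_*\Z_p\otimes\cO_S[1-d]\big).
\]
The target here is an $\cO_S$-module, so extension of scalars and \eqref{ord} give
\[
\pi_0F=\Hom_k\big(\rH^{d-1}(Y,\Omega^1),\ \rH^d(Y,\cO)\big).
\]
Since $\rH^d(Y_{\bar k},\Gmc)$ is torsionfree, we have
$\rH^{d-1}(Y_{\bar k},\Omega^1)=M\otimes\bar k$. Thus $\pi_0F$ embeds in
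$\Hom(M,L\otimes\bar k)$. As $L$ is free, this says that the composite of
$\pi_0F\to\pi_0\ST_Y(A_{n+1})$ with $q_{n+1}$ is injective.

The long exact homotopy sequence now has two consequences. First, every $q_n$ is
injective, by induction from $\ST_Y(A_1)=0$. Second, the transition maps on $\pi_1$
are surjective, so $\pi_0$ commutes with the limit over $n$. Therefore
$\pi_0\ST_Y(\Spf\cO_K)$ is a subgroup of $\Hom(M,L\otimes(1+\breve\fm))$, and $\fX$
is quasicanonical if and only if $q_{\fX}$ has finite order. To conclude, note that
$M$ is finitely generated and that the kernel of $\log$ on $1+\breve\fm$ is its
torsion subgroup.
\end{proof}

\section{Characterisation and the divided power logarithm}\label{char}

Write $H=\rH^d_{\et}(\fX_C,\Q_p)$ and $D=\rH^d_{\cris}(Y/K_0)$, and give
$D_K\cong\rH^d_{\dR}(\fX_K/K)$ its Hodge filtration. Explicitly,
\begin{equation}\label{fil}
\Fil^iD_K=\ker\big(D_K\to\rH^d(\fX,\Omega^\bullet/\Omega^{\geq i})[1/p]\big).
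\end{equation}
For a sub-isocrystal $E\subseteq D$, let $t_N(E)$ be the sum of its slopes, counted
with multiplicity, and let $t_H(E)=\sum_ii\dim\gr^iE_K$ for the induced filtration.
We need the following facts, which hold for every smooth proper formal
$\cO_K$-scheme.

\begin{theorem}[{Crystalline comparison \cite[Theorem 1.1(i)]{BMS}}]\label{comp}
The representation $H$ is crystalline, with filtered $\phi$-module $D$. Consequently
\cite{Fontaine}:
\begin{enumerate}
\item[(a)] $t_H(E)\leq t_N(E)$ for every sub-isocrystal $E\subseteq D$;
\item[(b)] the Hodge--Tate weight $i$ occurs in $H$ with multiplicity
$\dim\gr^iD_K$;
\item[(c)] $H(1)^{G_K}\cong D^{\phi=p}\cap\Fil^1D_K$.
\end{enumerate}
\end{theorem}

Here (a) is weak admissibility, and (c) follows from
$B_{\cris}^{\phi=1}\cap B_{\dR}^+=\Q_p$.

\begin{construction}\label{chern}
Suppose that $k=\bar k$, and put $P=\RG(Y,\Z_p)$ and $Q=\RG(Y,\Gmc)[-1]$, so that
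$L=\rH^d(P)$ and $M=\rH^d(Q)$. Let $B$ be any of the three rings in
$W\to\cO_K\to k$. Since $e_K<p$, their maximal ideals carry compatible divided
powers. On the \'etale crystalline site of $Y/B$, let $\cJ$ be the kernel of
$\cO_{\cris}\to\cO_Y$. There is an exact sequence
\begin{equation}\label{crisseq}
1\to1+\cJ\to\cO_{\cris}^\times\to\cO_Y^\times\to1
\end{equation}
and a homomorphism
\[
\log\colon1+\cJ\to\cJ\subset\cO_{\cris},\qquad
1+x\mapsto\sum_{j\geq1}(-1)^{j-1}(j-1)!\,x^{[j]}.
\]
The sum is locally finite, because $p$ is locally nilpotent on each thickening.
Compose the boundary map of \eqref{crisseq} with $\log$. As crystalline cohomology is
derived $p$-complete, this gives the first of two $\Z_p$-linear maps
\[
c\colon Q\to\RG_{\cris}(Y/B),\qquad\iota\colon P\to\RG_{\cris}(Y/B).
\]
The second is induced by $\Z\to\cO_{\cris}$. Both are functorial in the pair $(Y,B)$.
For $B=W$ they give maps $c\colon M\to D$ and $\iota\colon L\to D$.
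\end{construction}

Recall from \cite[\S7]{BO78} that the identification of $D_K$ with de Rham cohomology
comes from equivalences
\[
\RG_{\cris}(Y/W)\otimes_W\cO_K\simeq\RG_{\cris}(Y/\cO_K)\simeq
\RG(\fX,\Omega^\bullet).
\]
Modulo $\fm$, the second becomes $\RG_{\cris}(Y/k)\simeq\RG(Y,\Omega^\bullet)$. Its
composite with the projection to $\RG(X_n,\cO)$ is restriction to the divided power
thickening $Y\subset X_n$.

\begin{proposition}\label{main}
Suppose that $k=\bar k$.
\begin{enumerate}
\item We have $\iota(L)\subseteq D^{\phi=1}$ and $c(M)\subseteq D^{\phi=p}$.
\item The map $\iota$ induces an isomorphism $L\otimes K\cong D_K/\Fil^1$. Under it,
the class of $c(m)$ is $\pm\log q_{\fX}(m)$ for every $m\in M$.
\item The map $\iota+c$ induces an isomorphism $(L\oplus M)\otimes K\cong D_K/\Fil^2$.
In particular, $\dim\gr^1D_K=r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is functoriality for the absolute Frobenius of $Y$, which acts as the
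identity on $P$ and as multiplication by $p$ on $Q$.

For (2), the map $P\otimes\cO_K\to\RG(\fX,\cO)$ induced by $\iota$ is a map of perfect
complexes. It is an equivalence modulo $\fm$ by \eqref{ord}, hence an equivalence by
Nakayama's lemma. So $\rH^d(\fX,\cO)=L\otimes\cO_K$, and the composite
$L\otimes K\to D_K\to\rH^d(\fX,\cO)[1/p]$ is bijective. The first assertion follows
from \eqref{fil}.

Restricting \eqref{crisseq} to the thickening $X_n$ gives exactly \eqref{seq}. Up to
sign, the image of $c(m)$ in $\rH^d(X_n,\cO)=L\otimes A_n$ is therefore the image of
$m$ under
\[
M\xrightarrow{\ \partial\ }\rH^d(Y,1+\fm\cO_{X_n})
\xrightarrow{\ \log\ }\rH^d(X_n,\cO),
\]
where $\partial$ is the connecting map of \eqref{seq}. By the definition of $q_{\fX}$,
the class $\partial m$ is the image of $q_{\fX}(m)$, viewed as a class with
coefficients in the constant subsheaf $(1+\fm)/(1+\fm^n)$. On this subsheaf, $\log$
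is the usual $p$-adic logarithm modulo $\fm^n$. Thus
$\log\partial m\equiv\log q_{\fX}(m)$ modulo $\fm^n$ for all $n$, which proves (2).

For (3), we first compute $c$ when $B=k$. Let $u$ be the projection from the
crystalline topos of $Y/k$ to the \'etale topos. The filtered Poincar\'e lemma
\cite[Theorem 7.2]{BO78} gives $\rR u_*\cJ^{[i]}\simeq\Omega_Y^{\geq i}$. So $c$ is
induced by a map $\cO_Y^\times[-1]\to\Omega_Y^{\geq1}$. Composing with the projection
to $\rR u_*(\cJ/\cJ^{[2]})\simeq\Omega^1_Y[-1]$ yields a map of sheaves
$\cO_Y^\times\to\Omega^1_Y$, which we may compute locally in the
\v Cech--Alexander complex. The coboundary of a unit $a$ is $p_2^*a/p_1^*a$ on the
divided power envelope of the diagonal, and
\[
\log(p_2^*a/p_1^*a)\equiv(p_2^*a-p_1^*a)/p_1^*a=da/a\pmod{\cJ^{[2]}}.
\]
Hence this map of sheaves is $\pm\dlog$.

Now consider the map of perfect $\cO_K$-complexes induced by $\iota+c$,
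\[
\theta\colon(P\oplus Q)\otimes\cO_K\to\RG(\fX,\Omega^\bullet/\Omega^{\geq2}).
\]
By the last paragraph, its reduction modulo $\fm$ fits into a map of exact triangles
\[
\begin{tikzcd}
Q\otimes k\arrow[r]\arrow[d,"\pm\dlog"']&(P\oplus Q)\otimes k\arrow[r]
\arrow[d,"\bar\theta"]&P\otimes k\arrow[d]\\
{\RG(Y,\Omega^1)[-1]}\arrow[r]&{\RG(Y,\Omega^\bullet/\Omega^{\geq2})}\arrow[r]
&{\RG(Y,\cO).}
\end{tikzcd}
\]
The outer arrows are the equivalences \eqref{ord}. So $\bar\theta$ is an equivalence,
and by Nakayama's lemma so is $\theta$. Thus the composite
$(L\oplus M)\otimes K\to D_K\to\rH^d(\fX,\Omega^\bullet/\Omega^{\geq2})[1/p]$ is
bijective, and \eqref{fil} gives the isomorphism in (3). Comparing dimensions with
(2) gives $\dim\gr^1D_K=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $V\subseteq H(1)$ is unramified, all Hodge--Tate weights of $V(-1)$ equal $1$. By
Theorem~\ref{comp}(b), the weight $1$ then occurs in $H/V(-1)$ with multiplicity
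$\dim\gr^1D_K-\dim V$. The largest such $V$ is $H(1)^{I_K}$, so condition (3) is
equivalent to
\begin{equation}\label{three}
\dim_{\Q_p}H(1)^{I_K}=\dim_K\gr^1D_K.
\end{equation}
Replacing $K$ by $\breve K$ affects neither \eqref{three} nor condition (2), because
the slope decomposition and the Hodge filtration commute with base change. By
Proposition~\ref{param}, it does not affect condition (1). We may thus assume that
$k=\bar k$. Then $I_K=G_K$, and $D^{(1)}=D^{\phi=p}\otimes_{\Q_p}K_0$ by the
Dieudonn\'e--Manin classification.

By Lemma~\ref{slope} below, $c$ identifies the $r$-dimensional space $M[1/p]$ with
$D^{\phi=p}$. By Proposition~\ref{main}(2), it identifies the kernel of
$\log q_{\fX}$ with $D^{\phi=p}\cap\Fil^1D_K$. Together with Theorem~\ref{comp}(c),
this proves \eqref{key}.

The first space in \eqref{key} has dimension $r$ if and only if $\log q_{\fX}=0$,
which is condition (1) by Proposition~\ref{param}. The second has dimension $r$ if and
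only if $D^{\phi=p}\subseteq\Fil^1D_K$, which is condition (2). By
Proposition~\ref{main}(3), the third has dimension $r$ if and only if \eqref{three}
holds, which is condition (3).
\end{proof}

\begin{lemma}\label{slope}
If $k=\bar k$, then $c\colon M[1/p]\to D^{\phi=p}$ is bijective.
\end{lemma}

\begin{proof}
The map is injective by Proposition~\ref{main}(3). It remains to show that
$s=\dim_{\Q_p}D^{\phi=p}=\dim_{K_0}D^{(1)}$ is at most $r$. The sub-isocrystal
$E=K_0\,\iota(L)\oplus D^{(1)}$ has dimension $1+s$, and $t_N(E)=s$. It contains
$\iota(L)$ and $c(M)$, so $E_K$ surjects onto $D_K/\Fil^2$. It follows that
$\gr^0E_K$, $\gr^1E_K$ and $\Fil^2E_K$ have dimensions $1$, $r$ and $s-r$. By
Theorem~\ref{comp}(a),
\[
r+2(s-r)\leq t_H(E)\leq t_N(E)=s,
\]
and so $s\leq r$.
\end{proof}

\section{Complements}\label{complements}

When $e_K\geq p$, the ideal $\fm$ has no divided powers. The isomorphism
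$D_K\cong\rH^d_{\dR}(\fX_K/K)$ is then that of Berthelot--Ogus \cite[\S2]{BO83},
which we recall. Let $i\colon Y\to Z=\fX\otimes\cO_K/p$ be the inclusion, and choose
$a$ with $p^a\geq e_K$. The $a$th power of the absolute Frobenius of $Z$ factors as
$i\circ\rho$, where $\rho\colon Z\to Y$ satisfies $\rho\circ i=F_Y^a$. Using the
divided powers on $p\cO_K$, we get a map
\[
\rho^*\colon\rH^d_{\cris}(Y/W)\to\rH^d_{\cris}(Z/\cO_K)=\rH^d_{\dR}(\fX/\cO_K).
\]
The isomorphism in question is the $K$-linear extension of $\rho^*\circ\phi^{-a}$.

\begin{proposition}
Theorem~\ref{thmA} holds without hypothesis \textup{(ii)}.
\end{proposition}

\begin{proof}
Proposition~\ref{param}, Theorem~\ref{comp} and the reduction to $k=\bar k$ do not use
(ii). Lemma~\ref{slope} is a statement about $Y$ alone, so it follows from
Section~\ref{char} applied to the canonical lift of $Y$ over $W$. The equivalence
$P\otimes\cO_K\simeq\RG(\fX,\cO)$ holds as before. The proof of Theorem~\ref{thmA}
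therefore goes through once we know two things: that $c(m)$ has image
$\pm\log q_{\fX}(m)$ in $\rH^d(\fX,\cO)[1/p]=L\otimes K$, and that
$\dim\gr^1D_K=r$.

For the first, Construction~\ref{chern} applies to $Z$ over $(\cO_K,p\cO_K)$ and gives
a map $c_Z$. By functoriality, the de Rham class attached to $c(m)$ is
$p^{-a}c_Z(\rho^*m)$. For $n\geq e_K$, consider the sequences
\[
1\to1+p\cO_{X_n}\to\cO_{X_n}^\times\to\cO_Z^\times\to1.
\]
By the d\'evissage used for \eqref{units}, their connecting maps define
$q'\colon\rH^{d-1}(Z,\Gmc)\to L\otimes(1+p\cO_K)$. Mapping these sequences to
\eqref{seq} shows that $q'=q_{\fX}\circ i^*$. As in Proposition~\ref{main}(2),
restriction to the thickenings $Z\subset X_n$ shows that $c_Z$ projects to
$\pm\log q'$. Hence $c(m)$ has image
\[
\pm p^{-a}\log q_{\fX}(i^*\rho^*m)=\pm p^{-a}\log q_{\fX}(p^am)=\pm\log q_{\fX}(m).
\]

For the second, let $\mathcal G_n$ be the quotient of $\cO_{X_n}^\times$ by the
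constant subsheaf $(1+\fm)/(1+\fm^n)$. By \eqref{units}, the map
$\RG(Y,\mathcal G_n)\to\RG(Y,\Gm)$ is an equivalence. Since $\dlog$ kills constants,
it defines compatible maps $\mathcal G_n\to\Omega^1_{X_n/A_n}$. Taking the limit over
$n$ and $p$-completing, we obtain a map of perfect complexes
\[
\RG(Y,\Gmc)\otimes\cO_K\to\RG(\fX,\Omega^1).
\]
Modulo $\fm$ this is the second map in \eqref{ord}, so it is an equivalence. Thus
$\rH^{d-1}(\fX_K,\Omega^1)$ has dimension $r$. This space is $\gr^1D_K$, because the
Hodge--de Rham spectral sequence of a smooth proper rigid space over $K$ degenerates
\cite[Corollary 1.8]{Scholze}.
\end{proof}

\end{document}
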